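\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Which small covers realize all cycles?]{Which small covers realize all cycles, and which have positive simplicial volume?}
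\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
A URC-manifold is an oriented closed manifold whose finite coverings dominate all oriented closed manifolds of its dimension. Gaifullin found several families of them among small covers of simple polytopes. We determine, in every dimension, exactly which small covers are URC-manifolds and exactly which have positive simplicial volume. Both answers are finite linear conditions on the fundamental cycle of the dual sphere, expressed through the graph of pairs of disjoint facets. It follows that every simple polytope with obtuse dihedral angles gives a URC-manifold, and that Gaifullin's conjecture on polytopes that are not products fails in every dimension $n\ge3$. For every $n\ge4$ we obtain a URC-manifold from a polytope with fewer facets than the Stasheff associahedron.
\end{abstract}

\maketitle

\section{Introduction}

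Steenrod asked which integral homology classes are images of fundamental classes of manifolds, and Thom~\cite{Tho54} proved that every class has a non-zero multiple of this kind. Gaifullin~\cite{Gai08} discovered that finite coverings of one manifold suffice for all classes of a given dimension. This led him to the following notion~\cite{Gai13}.

\begin{defin}
An oriented connected closed manifold $M^n$ is a \textit{URC-manifold} if every class $z\in H_n(X;\Z)$ of every space $X$ has a multiple $kz$, $k\ne0$, that is a continuous image of the fundamental class of a finite covering of~$M^n$.
\end{defin}

Equivalently, $M^n$ \textit{virtually dominates} every oriented connected closed manifold $N^n$, that is, some finite covering of $M^n$ maps to $N^n$ with non-zero degree. A manifold that virtually dominates a URC-manifold is itself a URC-manifold. For $n\ge2$, a URC-manifold has positive simplicial volume.

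Gaifullin's examples are small covers of simple polytopes $P$ or, what is the same up to finite coverings, real moment-angle manifolds~$\CR_P$. The first was the Tomei manifold, an aspherical small cover of the permutohedron. In~\cite{Gai13} he proved that $\CR_P$ is a URC-manifold if the sphere dual to $P$ is a barycentric subdivision, or is sufficiently fine, or is flag and has no empty squares. In~\cite{Gai16} he added the graph-associahedra of connected graphs, the smallest of which is the Stasheff associahedron. Products of polytopes never give URC-manifolds, by a theorem of Kotschick and L\"oh~\cite{KoLo09}. Gaifullin conjectured, in a discussion of flag polytopes, that this is the only obstruction~\cite[Section~3]{Gai13}.

A complete answer has been available only for $n\le3$. Sun~\cite{Sun21} proved that a $3$-manifold is a URC-manifold if and only if its simplicial volume is positive. Milizia~\cite{Mil24} posed the problem of deciding when the manifolds $\CR_P$, also called Davis manifolds, have positive simplicial volume, and solved it for $n=3$. For $n=4$ even individual examples are difficult: the recent paper of Lai and Wan~\cite{LaWa26} deals with flag spheres on twelve vertices.

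In this paper we solve both problems in all dimensions. Let $\Gamma$ be the graph whose vertices are the facets of $P$ and whose edges are the pairs of disjoint facets. Let $c$ be the fundamental cycle of the sphere dual to~$P$. In the full simplex on the set of facets, $c$ is a linear combination of boundaries of $n$-dimensional simplices, and we ask which simplices are needed.
\begin{itemize}
\item $\CR_P$ fails to be a URC-manifold if and only if the simplices that span disconnected subgraphs of $\Gamma$ suffice (Theorem~\ref{theorem_urc}).
\item $\CR_P$ has zero simplicial volume if and only if the simplices that span disjoint unions of vertices and edges of $\Gamma$ suffice (Theorem~\ref{theorem_sv}).
\end{itemize}
Thus both properties are decided by a finite system of linear equations.

Several ideas in the proofs have predecessors. The vanishing statements use Gromov's principle that bounded cohomology does not see amenable stabilizers~\cite{Gro82}. Positivity comes from a cocycle that is a sum of local terms over the vertices of a cube complex; compare the two-dimensional median class of~\cite{CFI16}. Coverings are assembled from decorated copies of $P$ by means of commuting involutions, as in~\cite{Gai08,Gai16}. We glue along one type of wall at a time after balancing the numbers of walls, as Agol does in~\cite{Ago13}. The main new step is the computation of the obstruction to this balancing (Proposition~\ref{propos_qi}).

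Section~\ref{section_def} contains definitions and precise statements. In Section~\ref{section_van} we prove that both conditions are necessary. Section~\ref{section_cocycle} completes the proof of the criterion for simplicial volume, and Sections~\ref{section_constr} and~\ref{section_proof} that of the criterion for URC-manifolds. Applications are collected in Section~\ref{section_app}.

\section{Definitions and main results}\label{section_def}

\subsection{Small covers and real moment-angle manifolds}
Chains and homology have rational coefficients unless stated otherwise. A simplicial complex is identified with its set of simplices, the empty one included.

Let $n\ge2$, and let $K$ be an oriented $(n-1)$-dimensional combinatorial sphere with vertex set $S$ and fundamental cycle~$c$. We do not assume that $K$ is flag. The dual \textit{simple cell} $P$ is the order complex of $K$, that is, the cone with apex $\varnothing$ over the barycentric subdivision~$K'$. Its facet $F_s$, $s\in S$, is spanned by the simplices of $K$ that contain~$s$. Every simple polytope is a simple cell. We denote by $\hat c$ the relative fundamental cycle of $P$, so that $\partial\hat c$ is the subdivision of~$c$.

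Let $W$ be the right-angled Coxeter group generated by $S$, in which $s$ and $t$ commute when $F_s\cap F_t\ne\varnothing$. For $J\subseteq S$, let $W_J$ be the subgroup generated by~$J$. Let $\varepsilon\colon W\to\{\pm1\}$ be the homomorphism taking every generator to~$-1$. Gluing $W\times P$ by $(w,x)\sim(ws,x)$ for $x\in F_s$, one gets a simply connected manifold $\CU$, see~\cite{Dav08}. It is the order complex of the set of cosets $wW_\sigma$, $\sigma\in K$. The commutator subgroup $\pi$ of $W$ acts on it freely, and
$$
\CR_P=\pi\backslash\CU=(\Z_2^S\times P)/\!\sim
$$
is the \textit{real moment-angle manifold}. It is orientable. The \textit{small covers} of $P$ are its quotients by freely acting subgroups of $\Z_2^S$ of rank $|S|-n$, see~\cite{DaJa91}.

\subsection{The graph of disjoint facets}
Let $\Gamma$ be the graph on $S$ in which $s$ and $t$ are adjacent when $F_s\cap F_t=\varnothing$. The words \textit{connected} and \textit{component}, applied to a subset of $S$, refer to the induced subgraph of~$\Gamma$. Connected sets are non-empty, and disconnected sets have at least two components. Let $J^\perp$ be the set of elements of $S\setminus J$ that have no neighbour in~$J$. A set $J$ is \textit{dominating} if $J^\perp=\varnothing$. We define two simplicial complexes on~$S$:
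\begin{align*}
\CA&=\{J\subseteq S:\ \text{every component of $J$ has at most two elements}\},\\
\DD&=\{J\subseteq S:\ \text{$J$ is not a connected dominating set}\}.
\end{align*}
Both contain~$K$. If $J\in\CA$, then $W_J$ is virtually abelian, and otherwise $W_J$ contains a non-abelian free group. The complex $\DD$ consists of all subsets of disconnected sets. Its key property is that
\begin{equation}\label{eq_closed}
U\cup U^\perp\in\DD\quad\text{for every connected }U\in\DD.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{theorem_urc}
For a simple cell $P$ of dimension $n\ge2$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\CR_P$ is a URC-manifold.
\item[(b)] There are a subgroup $\pi'\subseteq\pi$ of finite index and a homomorphism $\varphi$ from $\pi'$ to a torsion-free Gromov hyperbolic group $G$ such that $\varphi_*[\pi'\backslash\CU]\ne0$ in $H_n(G;\Q)$.
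\item[(c)] The cycle $c$ is non-zero in $H_{n-1}(\DD;\Q)$.
\item[(d)] The cycle $c$ is not a rational linear combination of the boundaries $\partial J$ of disconnected $(n+1)$-element sets $J\subseteq S$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem_sv}
For a simple cell $P$ of dimension $n\ge2$, the simplicial volume $\|\CR_P\|$ is positive if and only if $c$ is non-zero in $H_{n-1}(\CA;\Q)$.
\end{theorem}

Both properties are invariant under passing to finite coverings and back. So the same criteria apply to every orientable small cover of $P$, and to the orientation covering of every non-orientable one.

The equivalence of (c) and (d) is immediate. If $J\in\DD$ is connected and $v\in J^\perp$, then $\partial J=\partial(v*\partial J)$, and the cone $v*\partial J$ consists of disconnected sets. The implication (a)$\Rightarrow$(b) holds because oriented closed hyperbolic manifolds exist in all dimensions $n\ge2$.

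\section{Vanishing of bounded classes}\label{section_van}

Let $\pi'\subseteq\pi$ have finite index, and let $\varphi\colon\pi'\to G$ be a homomorphism. Call a set $J\subseteq S$ \textit{small at} $w\in W$ if $\varphi(\pi'\cap wW_Jw^{-1})$ is amenable, and \textit{big at} $w$ otherwise. This depends only on $J$ and the coset~$\pi'w$. Subsets of small sets are small, and so are all simplices of~$K$.

\begin{lem}\label{lem_van}
Suppose that $b_w$, $w\in\pi'\backslash W$, are $n$-chains of the full simplex on $S$ such that
\begin{enumerate}
\item $\partial b_w=c$, and all simplices occurring in $b_w$ are small at~$w$;
\item for all $s\in S$, every simplex containing $s$ has equal coefficients in $b_w$ and~$b_{ws}$.
\end{enumerate}
Then every class in $H^n_b(G;\R)$ vanishes on $\varphi_*[\pi'\backslash\CU]$.
\end{lem}

\begin{proof}
Let $\CV$ be the set of cosets $wW_J$ with $J$ small at~$w$. For such a coset, with $J=[s_1,\dots,s_k]$ oriented, consider the following chain of the full simplex on~$\CV$:
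$$
\Box(w,J)=\sum_{\nu}\sgn(\nu)\,\bigl[w,\ wW_{\{s_{\nu(1)}\}},\ wW_{\{s_{\nu(1)},s_{\nu(2)}\}},\ \dots,\ wW_J\bigr],
$$
where $\nu$ runs over all permutations. Extend it linearly in~$J$. Its boundary is the sum of $-\Box(w,\partial J)$ and of simplices beginning with $wW_{\{s\}}$, $s\in J$. The part beginning with $wW_{\{s\}}$ does not change when $w$ is replaced by~$ws$. Hence, in the $\pi'$-coinvariants,
$$
\partial\sum_{w\in\pi'\backslash W}\varepsilon(w)\,\Box(w,b_w)=-\sum_{w\in\pi'\backslash W}\varepsilon(w)\,\Box(w,c).
$$
The last sum is the fundamental cycle of $\pi'\backslash\CU$.

The $G$-set $G\times_{\pi'}\CV$ has amenable stabilizers. Therefore every class $\beta\in H^n_b(G;\R)$ is represented by an invariant alternating cocycle on this set, see~\cite[Chapter~4]{Fri17}. The pullback of this cocycle to $\CV$ is $\pi'$-invariant, and its restriction to $\CU$ represents $\varphi^*\beta$ on $\pi'\backslash\CU$. So it vanishes on the fundamental cycle.
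\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{theorem_sv}]
Suppose that $c=\partial b$ with $b\in C_n(\CA)$. Apply Lemma~\ref{lem_van} to the identity of $\pi$ and to $b_w=b$. All bounded classes of $\pi$ vanish on $[\CR_P]$. By Gromov's mapping theorem and duality principle~\cite{Gro82,Fri17}, $\|\CR_P\|=0$.
\end{proof}

\begin{proof}[Proof of \textnormal{(b)$\Rightarrow$(c)} in Theorem~\ref{theorem_urc}]
Suppose that $c=\partial b$ with $b\in C_n(\DD)$, and let $\varphi\colon\pi'\to G$ be any homomorphism to a torsion-free hyperbolic group. By Mineyev's theorem~\cite{Min01}, every class in $H^n(G;\R)$ is bounded. So it suffices to construct chains $b_w$ as in Lemma~\ref{lem_van}.

In $G$, amenable subgroups and centralizers of non-trivial elements are cyclic. Consequently:
\begin{itemize}
\item a set is small at $w$ if and only if all its components are;
\item if $U$ is big at $w$, then $U^\perp$ is small at $w$, so every big set has exactly one big component;
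\item if $s\in U\cup U^\perp$, then $U$ is big at $w$ if and only if it is big at $ws$, because $s$ normalizes~$W_U$.
\end{itemize}

For every connected $U\in\DD$ choose $v(U)\in U^\perp$. Define an operator $h_w$ on the oriented chains of $\DD$ as follows. If $J$ is small at $w$, put $h_wJ=0$. If $J$ has big component $U$, put $h_wJ=v(U)*J$; this is zero when $v(U)\in J$, and it lies in $\DD$ by~\eqref{eq_closed}. The chain map $\Phi_w=1-\partial h_w-h_w\partial$ fixes small simplices. For $J$ with big component $U$,
$$
\Phi_wJ=\sum_{t\in J}\pm\bigl(v(U)*(J\setminus t)-h_w(J\setminus t)\bigr).
$$
The terms with $t\notin U$ vanish. In the others, every simplex is small or has big component strictly contained in~$U$. Hence $b_w=\Phi_w^{|S|}b$ satisfies condition~(1).

To check (2), fix $w$ and~$s$. Let $L$ be the subcomplex spanned by those $J$ for which $s\notin J$ and $J\cap s^\perp$ is small at~$w$. It is the same for $w$ and~$ws$. We claim that $h_wL\subseteq L$. Let $J\in L$ have big component~$U$. Then $v(U)\ne s$, since otherwise $U\subseteq J\cap s^\perp$. Moreover, $(J\cup v(U))\cap s^\perp$ lies in $(U\cap s^\perp)\cup U^\perp$, a union of two small sets with no edges between them. This proves the claim, and in the same way $h_{ws}L\subseteq L$.

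Now let $J\notin L$. If $s\in J$, then $s\in U\cup U^\perp$ for every component $U$ of~$J$. If $s\notin J$, then $J\cap s^\perp$ contains a connected set that is big at both $w$ and~$ws$. In either case $J$ has the same big component, if any, at $w$ and at $ws$, so $h_wJ=h_{ws}J$. Thus $\Phi_w$ and $\Phi_{ws}$ induce the same operator modulo $L$, and $b_w-b_{ws}\in L$. No simplex of $L$ contains~$s$.
\end{proof}

\section{A bounded cocycle}\label{section_cocycle}

In this section we assume that $c\ne0$ in $H_{n-1}(\CA)$ and prove that $\|\CR_P\|>0$.

Let $\CI$ be the set of all subsets of $S$ that contain no edge of~$\Gamma$. For a non-empty family $\alpha\subseteq\CI$, let $|\alpha|\subseteq S$ be the union of its members. A \textit{pure component} of $\alpha$ is a component $C$ of $|\alpha|$ such that every edge of $C$ meets every member of~$\alpha$. In particular, one-point components are pure. Let $\CB$ be the simplicial complex of all families $\alpha\subseteq\CI$ whose non-empty subfamilies all have a pure component. An element common to all members of $\alpha$ is isolated in~$|\alpha|$. So families with a common element belong to $\CB$, and $K'\subseteq\CB$.

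\begin{lem}\label{lem_carrier}
Up to homotopy, the inclusion $K\subseteq\CA$ factors through $K'\subseteq\CB$.
\end{lem}

\begin{proof}
A pure component $C$ of $\alpha$ with at least two elements is a connected bipartite graph, and every member of $\alpha$ meets $C$ exactly in one of its two sides. For every connected bipartite $C\subseteq S$ with at least two elements, fix an edge of $C$, and let $p(C)\subseteq\CA$ be the union of this edge and of the two simplices spanned by the sides. For a one-point set put $p(C)=C$. All $p(C)$ are contractible.

Consider a chain $\alpha_0\subset\dots\subset\alpha_k$ of non-empty simplices of~$\CB$. Let $C$ and $C'$ be pure components of $\alpha_i$ and $\alpha_j$, where $i\le j$. Since $C$ is a connected subset of $|\alpha_j|$, either $C\subseteq(C')^\perp$ or $C\subseteq C'$. The set $|\alpha_i|\cap C'$ is $C'$ or one side of it. So in the second case either $C=C'$ or $C$ is a point. The sets $|\alpha_i|$ increase with $i$, so all points that arise in this way from a given $C'$ lie on one side of~$C'$.

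Assign to the chain the join of the complexes $p(C)$, where $C$ runs over the maximal sets among the pure components of $\alpha_0,\dots,\alpha_k$. By the above, this join is a non-empty contractible subcomplex of $\CA$, and it contains the join assigned to any subchain. By the carrier lemma, some mapping of the barycentric subdivision of $\CB$ to $\CA$ is carried by these joins.

If all $\alpha_i$ belong to $K'$, the join is the simplex $|\alpha_k|$ of~$K$. Thus on $K'$ the inclusion $K\subseteq\CA$ has the same carrier, and the two mappings are homotopic.
\end{proof}

For $x,w\in W$, let $\tau_x(w)\in\CI$ be the set of letters with which a reduced word for $x^{-1}w$ can begin. We use standard facts on walls in the Cayley graph of $W$, which is the $1$-skeleton of a CAT(0) cube complex~\cite{Dav08}. All edges dual to a wall carry the same letter, its \textit{type}, and crossing walls have distinct commuting types. Let $H_s(x)$ be the half-space that contains $xs$ and not~$x$. Then $s\in\tau_x(w)$ if and only if $w\in H_s(x)$. Every half-space not containing $x$ lies in some~$H_s(x)$.

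\begin{lem}\label{lem_unique}
Let $w_0,\dots,w_k\in W$, and suppose that $\alpha=\{\tau_0,\dots,\tau_k\}\subseteq\CI$ has no pure component. Then at most one $x\in W$ satisfies $\tau_x(w_i)=\tau_i$ for all~$i$.
\end{lem}

\begin{proof}
We first show that the data determine $H_s(x)$ for every $s\in|\alpha|$. For an edge $\{s,t\}$ of $\Gamma$, no two walls of types in $\{s,t\}$ cross. So these walls are the edges of a tree $T_{st}$, and every $w\in W$ defines a vertex $\bar w$ of this tree. The walls of $H_s(x)$ and $H_t(x)$ are distinct edges at~$\bar x$.

Every component of $|\alpha|$ contains an edge $\{s,t\}$ that misses some~$\tau_l$. Let $s\in\tau_i$ and $t\in\tau_j$. The paths in $T_{st}$ from $\bar x$ to $\bar w_i$ and to $\bar w_j$ begin with the two edges above, and the path to $\bar w_l$ contains neither. Hence $\bar x$ is the median of $\bar w_i,\bar w_j,\bar w_l$. This determines $\bar x$, and with it $H_s(x)$.

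Next, suppose that $H_s(x)$ is determined and that $t\in\tau_j$ is adjacent to~$s$. Then the vertex $\bar x$ of $T_{st}$ is determined, and $H_t(x)$ is given by the first edge of the path from $\bar x$ to~$\bar w_j$. In this way we reach all of~$|\alpha|$.

Finally, the half-spaces that contain $w_0$ and not $x$ are exactly those that contain $w_0$ and lie in some $H_s(x)$, $s\in\tau_0$. So the set of walls separating $x$ from $w_0$ is determined, and hence so is~$x$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{theorem_sv}]
By Lemma~\ref{lem_carrier}, the cycle $\partial\hat c$ does not bound in~$\CB$. So the full simplex on $\CI$ carries an alternating $n$-cocycle $\psi$ that vanishes on $\CB$ and satisfies $\psi(\hat c)=1$. Put
$$
\beta(w_0,\dots,w_n)=\sum_{x\in W}\varepsilon(x)\,\psi\bigl(\tau_x(w_0),\dots,\tau_x(w_n)\bigr).
$$
In a non-zero term, some subfamily of the arguments has no pure component. By Lemma~\ref{lem_unique}, there are at most $(|\CI|+1)^{n+1}$ such terms. Thus $\beta$ is a bounded $\pi$-invariant cocycle. It remains to evaluate its class on~$[\CR_P]$.

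Call a \textit{selection} any function $q$ that assigns to each vertex $wW_\sigma$ of $\CU$ an element of this coset. Let $I(x,q)$ be the sum of the values of $(\tau_x\circ q)^*\psi$ on all positively oriented $n$-simplices of~$\CU$. If $x\notin wW_\sigma$, then the shortest element of $x^{-1}wW_\sigma$ is a non-trivial prefix of all elements of that coset. So the sets $\tau_x(u)$, $u\in wW_\sigma$, have a common element, and $\psi$ vanishes on them. Only finitely many simplices of $\CU$ have $x$ in their largest coset, so the sum $I(x,q)$ is finite. For the same reason, the prism homotopy between two selections gives a finitely supported cochain. Hence $I(x,q)$ does not depend on~$q$.

Let $q$ choose in every coset the element farthest from~$x$. If $w\ne x$, then $x^{-1}w$ is a non-trivial prefix of $x^{-1}q(wW_\sigma)$ for all $\sigma$, so the chamber $w\times P$ contributes nothing. In the chamber $x\times P$ we have $\tau_x(q(xW_\sigma))=\sigma$. Therefore $I(x,q)=\varepsilon(x)\psi(\hat c)=\varepsilon(x)$.

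Now take a $\pi$-equivariant selection $q$. We get
$$
\langle\beta,[\CR_P]\rangle=\sum_{x\in\pi\backslash W}\varepsilon(x)\,I(x,q)=2^{|S|}.
$$
So a bounded class is non-zero on $[\CR_P]$, and $\|\CR_P\|>0$.
\end{proof}

\section{A combinatorial construction}\label{section_constr}

Throughout this section $G$ is an arbitrary group. We abbreviate $\rho\cup\{t\}$ to~$\rho t$. For $\rho\subseteq S$ put $\DD_\rho=\{J\in\DD:J\supseteq\rho\}$, and let $\Delta_\rho$ be the full simplex with vertex set~$\DD_\rho$. It is empty if $\rho\notin\DD$. Note that $P\subseteq\Delta_\varnothing$ and $F_s\subseteq\Delta_{\{s\}}$.

Let $BG$ be the realization of the simplicial set $G\backslash G^{\bullet+1}$, and fix a total order on $\DD$ extending inclusion. Then an element of $G\backslash G^{\DD_\rho}$ defines a mapping $\Delta_\rho\to BG$, and an element of $G^{\DD_\rho}$ defines a lift of it to the universal covering. We shall consider families of such mappings that have been glued along the facets in a set $T\subseteq S$.

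\subsection{Patterns}

\begin{defin}
Let $\rho,T\subseteq S$ be disjoint, and put $A=T\cap\rho^\perp$. A \textit{pattern of type} $(\rho,T)$ is a function $\lambda\colon W_A\to G^{\DD_\rho}$ that factors through a finite quotient group of $W_A$ and such that $\lambda(w)$ and $\lambda(ws)$ have the same restriction to $\DD_{\rho s}$ for all $w\in W_A$ and $s\in A$. A \textit{twisted pattern} is defined in the same way, except that the values and their restrictions are taken modulo left multiplication by~$G$.
\end{defin}

The group $W_A$ acts on patterns and on twisted patterns, with finite orbits, by $(a\lambda)(w)=\lambda(a^{-1}w)$. The group $G$ acts on patterns by left multiplication, freely if $\rho\in\DD$. If $\rho\cup A\in\DD$, then twisted patterns are the same as $G$-orbits of patterns: normalize every $\lambda(w)$ to take the value $1$ at $\rho\cup A$. For $t\notin\rho$, restriction to $W_{A\cap t^\perp}$ and to $\DD_{\rho t}$ gives a pattern $\res_t\lambda$ of type $(\rho t,T\setminus t)$, and likewise in the twisted case.

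Let $\tZ(\rho,T)$ be the $\Q G$-module of finite rational combinations $\mu$ of patterns of type $(\rho,T)$ such that
\begin{enumerate}
\item the sum of the coefficients of $\mu$ is zero;
\item $a\mu=\varepsilon(a)\mu$ for all $a\in W_A$;
\item $\res_t\mu=0$ for all $t\in T$.
\end{enumerate}
Define the vector space $Z(\rho,T)$ in the same way from twisted patterns, and let $\mu\mapsto\bar\mu$ be the projection $\tZ(\rho,T)\to Z(\rho,T)$. For $t\in A$, condition~(3) follows from~(2), because $\res_t(t\lambda)=\res_t\lambda$. If $\rho\notin\DD$, there is only one pattern, and both spaces vanish by~(1).

\begin{lem}\label{lem_ext}
For $r\notin\rho\cup T$, the homomorphism $\res_r\colon\tZ(\rho,T)\to\tZ(\rho r,T)$ is surjective.
\end{lem}

\begin{proof}
Put $B=T\cap\rho^\perp$ and $A=B\cap r^\perp$. Given $\nu\in\tZ(\rho r,T)$, choose a finite quotient $H$ of $W_A$ through which $\varepsilon$ and all patterns occurring in $\nu$ factor. Let $H_J$ be the image of $W_{A\cap J}$ in~$H$. Let $\Theta$ be the set of pairs $(t,hH_{t^\perp})$ with $t\in B\setminus A$ and $h\in H$, and let $\Omega$ be the set of pairs $(h,y)$ with $h\in H$ and $y\subseteq\Theta$. Put
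$$
(h,y)a=(ha,y)\quad(a\in A),\qquad (h,y)t=\bigl(h,\ y\mathbin{\triangle}\{(t,hH_{t^\perp})\}\bigr)\quad(t\in B\setminus A).
$$
These are involutions. Any two of the second kind commute, and $a$ commutes with $t$ when $a\in t^\perp$. So we have a right action of $W_B$, and each generator reverses the sign $\varepsilon(h,y)=\varepsilon(h)(-1)^{|y|}$.

Say that $J\in\DD_\rho$ is \textit{visible} from $(h,y)$ if $r\in J$ and, for every $(t,h'H_{t^\perp})\in y$, we have $t\in J$ and $h'H_{t^\perp}\cap hH_J\ne\varnothing$. For a pattern $\lambda$ occurring in $\nu$, define $\hat\lambda\colon\Omega\to G^{\DD_\rho}$ by
$$
\hat\lambda(h,y)(J)=\begin{cases}\lambda(h)(J)&\text{if $J$ is visible from $(h,y)$,}\\ 1&\text{otherwise.}\end{cases}
$$
A generator in $B\cap J$ changes neither the visibility of $J$ nor this value. Hence for every $\omega\in\Omega$ the function $\hat\lambda_\omega(w)=\hat\lambda(\omega w)$ is a pattern of type $(\rho,T)$. Extend $\lambda\mapsto\hat\lambda_\omega$ linearly, and put
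$$
\mu=\frac1{|H|}\sum_{\omega\in\Omega}\varepsilon(\omega)\,\hat\nu_\omega.
$$
Conditions (1) and (2) hold for~$\mu$. Note that visibility does not depend on $\lambda$, and that $\res_t(h^{-1}\nu)=\pm\res_t\nu=0$ for all $t\in T$ and $h\in H$.

Let $t\in T\setminus B$ and $\omega=(h,y)$. The pattern $\res_t\hat\lambda_\omega$ involves only the values $\lambda(h')(J)$ with $h'\in hH_{t^\perp}$ and $t\in J$. So it is a function of $\res_t(h^{-1}\lambda)$, and $\res_t\hat\nu_\omega=0$. Thus $\mu\in\tZ(\rho,T)$.

It remains to compute $\res_r\mu$. The group $W_A$ does not change~$y$. If $y$ contains a pair $(t,h'H_{t^\perp})$, then every visible value equals $\lambda(h'')(J)$ for some $h''\in h'H_{t^\perp}$, with $t\in J$. So $\res_r\hat\lambda_{(h,y)}$ is a function of $\res_t((h')^{-1}\lambda)$, and $\res_r\hat\nu_{(h,y)}=0$. For $y=\varnothing$ we get $\res_r\hat\nu_{(h,\varnothing)}=h^{-1}\nu=\varepsilon(h)\nu$. Hence $\res_r\mu=\nu$.
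\end{proof}

\subsection{Comparison with chain mappings}
Define a chain complex $D(\rho,T)$ by
$$
D_0=Z(\rho,T),\qquad D_j=\bigl(\Q[G^j]\otimes\tZ(\rho,T)\bigr)_G\quad(j\ge1),
$$
where the coinvariants are taken for the diagonal action. Thus $D_1\cong\tZ(\rho,T)$. The differential is $d(g\otimes\mu)=\bar\mu$ for $j=1$. For $j\ge2$ it is the usual alternating sum of omissions in~$G^j$.

Let $\widetilde C_*(G)$ be the reduced chain complex of $BG$, equal to $\Q[G^{k+1}]_G$ in degrees $k\ge1$ and to zero otherwise. Put
$$
\partial_T\Delta_\rho=\bigcup_{t\in T}\Delta_{\rho t},\qquad
E(\rho,T)=\operatorname{Hom}\bigl(C_*(\Delta_\rho,\partial_T\Delta_\rho),\ \widetilde C_*(G)\bigr).
$$
Here $E_j$ consists of the homomorphisms raising the degree by $j$, and $d\eta=\partial\eta-(-1)^j\eta\partial$. Define $\theta\colon D_j(\rho,T)\to E_j(\rho,T)$ by extending linearly the formula
$$
\theta\bigl((g_1,\dots,g_j)\otimes\lambda\bigr)[J_0,\dots,J_k]=\bigl(g_1,\dots,g_j,\lambda(1)(J_0),\dots,\lambda(1)(J_k)\bigr),
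$$
where $J_0<\dots<J_k$. For $j=0$ it makes sense for twisted patterns. The result vanishes on $\partial_T\Delta_\rho$ by~(3). The boundary formula shows that $\theta$ is a chain mapping; the additional term for $k=0$ vanishes by~(1). Also, $\theta$ commutes with restrictions.

\begin{propos}\label{propos_qi}
If $\rho$ is connected, then $\theta$ induces isomorphisms $H_j(D(\rho,T))\cong H_j(E(\rho,T))$ for all $j\ge0$.
\end{propos}

\begin{proof}
We use induction on $|T|$, for all connected $\rho$ at once. If $\rho\notin\DD$, both complexes are zero. So let $\rho\in\DD$.

\textsl{1. $T=\varnothing$.} Patterns are just elements of $G^{\DD_\rho}$. Consider restriction to a single vertex of~$\Delta_\rho$. On $E$ it is a quasi-isomorphism. The kernel $M$ of $\Q[G^{\DD_\rho}]\to\Q[G]$ is a direct summand of a free module. So restriction on $D$ is surjective, and its kernel is the standard complex computing $H_*(G;M)$, augmented by~$M_G$, which is acyclic. We may therefore replace $\Delta_\rho$ with a point. Then $E=\widetilde C_*(G)$, and $\theta$ is the inclusion of the subcomplex on which the last face operator vanishes. The last face operator identifies the quotient complex, up to a shift, with the augmented chain complex of the simplicial set $G^{\bullet+1}$. This complex is acyclic.

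\textsl{2. $\varnothing\ne T\subseteq\rho^\perp$.} By~\eqref{eq_closed}, $\rho\cup T\in\DD$. This set is a common vertex of the simplices $\Delta_{\rho t}$, $t\in T$. So $\partial_T\Delta_\rho$ is contractible, and $E$ is acyclic. Further, twisted patterns are $G$-orbits of patterns, and (1) and (3) follow from~(2). Averaging over the finite $W_T$-orbits with the sign $\varepsilon$ is a $G$-equivariant projection of the free module on all patterns onto $\tZ(\rho,T)$. Thus $\tZ(\rho,T)$ is projective, with coinvariants $Z(\rho,T)$. Hence $D$ is acyclic as well.

\textsl{3. There is an $r\in T\setminus\rho^\perp$.} Then $\rho r$ is connected. Put $T'=T\setminus r$. Patterns of types $(\rho,T)$ and $(\rho,T')$ are the same, and $\theta$ maps the first of the following exact sequences to the second:
\begin{gather*}
0\to D(\rho,T)\to D(\rho,T')\xrightarrow{\res_r}D(\rho r,T'),\\
0\to E(\rho,T)\to E(\rho,T')\longrightarrow E(\rho r,T')\to0.
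\end{gather*}
Let $D'$ be the image of $\res_r$. By Lemma~\ref{lem_ext}, it coincides with $D(\rho r,T')$ in positive degrees. By the induction hypothesis, $H_j(D')\to H_j(E(\rho r,T'))$ is therefore bijective for $j\ge1$ and injective for $j=0$. The induction hypothesis also applies to $(\rho,T')$, and the five lemma completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{theorem_urc}}\label{section_proof}

It remains to prove (c)$\Rightarrow$(a). We now take $\rho=\varnothing$, so that $A=T$.

A \textit{labelled $W_T$-set} is a finite right $W_T$-set $\Omega$ with functions $\varepsilon\colon\Omega\to\{\pm1\}$ and $\ell\colon\Omega\to G\backslash G^{\DD}$ such that, for $s\in T$, we have $\varepsilon(\omega s)=-\varepsilon(\omega)$, and $\ell(\omega)$ and $\ell(\omega s)$ have the same restriction to~$\DD_{\{s\}}$. Every point gives a twisted pattern $\lambda_\omega(w)=\ell(\omega w)$, and
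$$
[\Omega]=\sum_{\omega\in\Omega}\varepsilon(\omega)\lambda_\omega\in Z(\varnothing,T).
$$
Every element of $Z(\varnothing,T)$ with integer coefficients has this form. Indeed, take as many copies of each $\lambda$ as the absolute value of its coefficient, with the sign of this coefficient and with label~$\lambda(1)$. Note that $\theta[\Omega]$ depends only on $\sum\varepsilon(\omega)\ell(\omega)$.

\begin{lem}\label{lem_glue}
Let $\mu\in Z(\varnothing,T)$, $r\notin T$, and $\res_r\mu=0$. Then there is a $\mu'\in Z(\varnothing,Tr)$ with $\theta\mu'=\theta\mu$.
\end{lem}

\begin{proof}
We are free to multiply $\mu$ by positive integers, so assume that $\mu=[\Omega]$. Let $H$ be the image of $W_T$ in the symmetric group of~$\Omega$. Replacing $\Omega$ with $\Omega\times H$, we may assume that $H$ acts freely. Let $H'$ be the image of $W_{T\cap r^\perp}$ in $H$, and put $\kappa(\omega)=\res_r\lambda_\omega$.

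Since $\res_r\mu=0$, every fibre of $\kappa$ has equally many positive and negative points. So $(\kappa,\varepsilon)$ and $(\kappa,-\varepsilon)$ are equivariant mappings of the free $H'$-set $\Omega$ onto the same $H'$-set, and their fibres over each point have equal sizes. A finite free $H'$-set over a given $H'$-set is determined up to isomorphism by the sizes of its fibres. Hence there is an $H'$-equivariant permutation $\gamma$ of $\Omega$ with $\kappa\gamma=\kappa$ and $\varepsilon\gamma=-\varepsilon$.

On the union $\Omega'=\Omega\times\{0,1\}$ of two copies of $\Omega$, let $r$ exchange $(\omega,0)$ and $(\gamma\omega,1)$. This involution commutes with $T\cap r^\perp$, reverses the signs, and preserves the restrictions of the labels to~$\DD_{\{r\}}$. So $\Omega'$ is a labelled $W_{Tr}$-set, and we can take $\mu'=\frac12[\Omega']$.
\end{proof}

\begin{propos}\label{propos_onto}
For every $T\subseteq S$, the mapping $Z(\varnothing,T)\to H_0(E(\varnothing,T))$ induced by $\theta$ is surjective.
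\end{propos}

\begin{proof}
For $T=\varnothing$ the target is zero. Suppose that the assertion holds for $T$, let $r\notin T$, and let $\xi\in E_0(\varnothing,Tr)$ be a cycle. Then $\theta\mu=\xi+d\eta$ for some $\mu\in Z(\varnothing,T)$ and $\eta\in E_1(\varnothing,T)$. Let $\eta_r\in E_1(\{r\},T)$ be the restriction of~$\eta$. Since $\xi$ vanishes on $\Delta_{\{r\}}$, we have $\theta(\res_r\mu)=d\eta_r$.

Apply Proposition~\ref{propos_qi} to $\rho=\{r\}$. By injectivity on $H_0$, there is a $y\in D_1(\{r\},T)$ with $dy=\res_r\mu$. By surjectivity on $H_1$, we can change $y$ by a cycle so that $\eta_r-\theta y=d\zeta$ for some $\zeta\in E_2(\{r\},T)$. Lift $y$ to $\tilde y\in D_1(\varnothing,T)$ by Lemma~\ref{lem_ext}, and lift $\zeta$ to $\tilde\zeta\in E_2(\varnothing,T)$. Then
$$
\res_r(\mu-d\tilde y)=0,\qquad \theta(\mu-d\tilde y)=\xi+d(\eta-\theta\tilde y-d\tilde\zeta).
$$
The element $\eta-\theta\tilde y-d\tilde\zeta$ vanishes on $\Delta_{\{r\}}$, so it belongs to $E_1(\varnothing,Tr)$. Lemma~\ref{lem_glue} now gives an element of $Z(\varnothing,Tr)$ that maps to the class of~$\xi$.
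\end{proof}

\begin{proof}[Proof of \textnormal{(c)$\Rightarrow$(a)}]
Let $N$ be the $n$-dimensional Tomei manifold, which is an aspherical URC-manifold~\cite{Gai08}, and let $G=\pi_1(N)$. It suffices to show that $\CR_P$ virtually dominates $N\simeq BG$.

The barycentric subdivision $\DD'$ of $\DD$ lies in $\partial_S\Delta_\varnothing$. This inclusion is a homotopy equivalence, because for every non-empty $\rho$ the complexes $\Delta_\rho$ and $\DD'\cap\Delta_\rho$ are both contractible or both empty. So (c) means that $\hat c$ is non-zero in $H_n(\Delta_\varnothing,\partial_S\Delta_\varnothing)$. We have
$$
H_0(E(\varnothing,S))=\bigoplus_k\operatorname{Hom}\bigl(H_k(\Delta_\varnothing,\partial_S\Delta_\varnothing),\widetilde H_k(N)\bigr).
$$
By Proposition~\ref{propos_onto}, there is therefore a labelled $W$-set $\Omega$ such that the cycle $\theta[\Omega](\hat c)$ represents $k[N]$ with $k\ne0$.

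The labels define mappings $f_\omega\colon P\to BG$ such that $f_\omega=f_{\omega s}$ on~$F_s$. Glue $\Omega\times\Z_2^S\times P$ by $(\omega,g,x)\sim(\omega s,g+e_s,x)$ for $x\in F_s$, where $e_s$ are the standard generators of~$\Z_2^S$. Since $\Omega$ is a $W$-set, the result is a finite covering $\widehat\CR$ of $\CR_P$, and the $f_\omega$ define a mapping $f\colon\widehat\CR\to BG$. The signs $\varepsilon(\omega)$ give an orientation of $\widehat\CR$ for which $f_*[\widehat\CR]=2^{|S|}k[N]$. So $f$ has non-zero degree on some component of~$\widehat\CR$.
\end{proof}

\section{Applications, and polytopes smaller than the associahedron}\label{section_app}

\subsection{Polytopes that are not products}

\begin{cor}\label{cor_conn}
If $\CR_P$ is a URC-manifold, then $\Gamma$ cannot be disconnected by removing fewer than $n$ vertices.
\end{cor}

\begin{proof}
Suppose that $S\setminus Y$ is disconnected and $|Y|<n$. The sets $S\setminus Y$ and $\{y\}\cup y^\perp$, $y\in Y$, are simplices of $\DD$ whose union contains~$K$. This union is homotopy equivalent to its nerve, which has at most $n$ vertices and hence no homology in dimension $n-1$. So $c$ bounds in~$\DD$.
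\end{proof}

For $n=3$, graph manifolds show that the conjecture of~\cite{Gai13} cannot hold; compare~\cite{Mil24}. In higher dimensions it fails even if the simplicial volume is assumed to be positive.

\begin{cor}
For every $n\ge3$ there is a flag simple $n$-polytope $P$ that is not a product and for which $\CR_P$ is not a URC-manifold. For $n\ge4$ it can be chosen with $\|\CR_P\|>0$.
\end{cor}

\begin{proof}
Let $P_1$ and $P_2$ be associahedra of positive dimensions with sum $n$, and let $F_i$ be a facet of~$P_i$. Truncate $P_1\times P_2$ along $F_1\times F_2$. The resulting polytope $P$ is flag. Its graph $\Gamma$ is connected, so it is not a product. Removing $F_1\times P_2$ and the new facet disconnects $\Gamma$, and Corollary~\ref{cor_conn} applies.

If both dimensions are at least $2$, then $\CR_{P_1}$ and $\CR_{P_2}$ are URC-manifolds~\cite{Gai16}, so their product has positive simplicial volume. Contracting an edge gives a simplicial mapping of degree one from $K$ to the sphere dual to $P_1\times P_2$. It induces a homomorphism of Coxeter groups, and so it maps one complex $\CA$ to the other. By Theorem~\ref{theorem_sv}, $\|\CR_P\|>0$.
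\end{proof}

\subsection{Acute configurations}
Call $v\colon S\to\R^n$ an \textit{acute configuration} for $K$ if $\langle v(s),v(t)\rangle>0$ for every edge $\{s,t\}$ of $K$, and the piecewise linear extension $K\to\R^n\setminus\{0\}$ has non-zero degree.

\begin{cor}\label{cor_acute}
If $K$ has an acute configuration, then $\CR_P$ is a URC-manifold. In particular, this holds for every simple polytope in $\R^n$ whose dihedral angles are all greater than~$\pi/2$.
\end{cor}

\begin{proof}
Let $J=J_1\sqcup J_2$, where $J_1$ and $J_2$ are non-empty and no edge of $\Gamma$ joins them. Let $x_i$ be a non-negative combination of $v(J_i)$, with a non-zero coefficient in~$x_1$. Then $x_1$ has positive inner product with every vector of~$v(J_2)$. So $x_1\ne0$ and $\langle x_1,x_2\rangle\ge0$, whence $x_1+x_2\ne0$. Thus the convex hull of $v(J)$ misses the origin. The mapping $K\to\R^n\setminus\{0\}$ therefore extends to $\DD$, and (c) holds. For a polytope, take the outer normals.
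\end{proof}

Gaifullin~\cite{Gai13} proved that $\CR_P$ is a URC-manifold if $K$ maps to the unit sphere with non-zero degree so that all simplices have images of diameter less than $\arccos\bigl(1-\frac{12}{n(n+1)(n+2)}\bigr)$. Corollary~\ref{cor_acute} replaces this bound by $\pi/2$ in all dimensions. The cube shows that $\pi/2$ is optimal.

\subsection{Fewer facets than the associahedron}
The associahedron has $n(n+3)/2$ facets, and for $n\ge4$ it gave the simplest URC-manifolds known in~\cite{Gai16}. This number is not the minimum.

\begin{theorem}
For every $n\ge4$ there is a simple $n$-polytope $P$ with $n(n+3)/2-1$ facets such that $\CR_P$ is a URC-manifold.
\end{theorem}

\begin{proof}
We construct by induction a polytopal sphere $K$ with this number of vertices, an acute configuration $v$, and a vector $a$ such that $\langle a,v(x)\rangle>0$ for all but $n$ vertices~$x$.

Let $n=4$. Put $\zeta=e^{2\pi i/13}$ and $v_j=(\zeta^j,\zeta^{5j})\in\C^2$ for $j\in\Z/13$. The convex hull $Q$ of these points is one of the bi-cyclic polytopes of~\cite{Smi90}. It has $13$ vertices and contains the origin in its interior. For $d=j-k$,
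$$
\langle v_j,v_k\rangle=\cos\frac{2\pi d}{13}+\cos\frac{10\pi d}{13}.
$$
This is approximately $0.14$ for $d=\pm1,\pm5$, approximately $0.69$ for $d=\pm2,\pm3$, and negative for $d\in X=\{\pm4,\pm6\}$. Since $5X=X$,
$$
\sum_{d\in X}v_{j+d}=-\kappa v_j,\qquad \kappa=-2\cos\frac{8\pi}{13}-2\cos\frac{12\pi}{13}=2.65\ldots
$$
Let $j-k\in X$. No difference of two elements of $X$ lies in $X$, so $j+X$ and $k+X$ are disjoint. All thirteen vectors sum to zero, so the five vectors with indices outside these two sets sum to $\kappa(v_j+v_k)$. Hence $(v_j+v_k)/2$ is the barycentre of these five vectors multiplied by $5/(2\kappa)<1$, and it is an interior point of~$Q$. Thus any two vertices of a proper face of $Q$ have positive inner product. A small generic perturbation makes $Q$ simplicial and keeps this property. We take its boundary for $K$, and $a=v_0$.

Now let $(K,v,a)$ be given in dimension $n$, with exceptional vertices $x_1,\dots,x_n$. Take the suspension of $K$ with poles $s$ and $t$, and subdivide the edges $\{t,x_1\},\dots,\{t,x_n\}$ one after another by new vertices $y_1,\dots,y_n$. This gives a polytopal sphere with $n+2$ more vertices, which is the required number. For small $\delta>0$ and old vertices $x$, put
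\begin{gather*}
v'(x)=(v(x),-\delta^3),\qquad v'(s)=(0,-1),\\
v'(t)=(\delta^2a,1),\qquad v'(y_i)=v'(x_i)+\delta v'(t).
\end{gather*}
On the suspension, $v'$ is a small perturbation of the suspension of $v$, and $v'(y_i)$ is a positive combination of $v'(x_i)$ and~$v'(t)$. So the degree is non-zero.

We check the inner products on the edges. They equal $\delta^3$ on $\{s,x\}$ and $\delta+O(\delta^2)$ on $\{t,y_i\}$. An edge $\{t,x\}$ remains only if $x$ is not exceptional, and it gives $\delta^2\langle a,v(x)\rangle-\delta^3>0$. Every other edge becomes an edge or a vertex of $K$ when each $y_i$ is replaced by $x_i$, so its inner product has a positive limit as $\delta\to0$. Thus $v'$ is acute. The vector $a'=(0,-1)$ has positive inner product with the images of all vertices except the $n+1$ vertices $t,y_1,\dots,y_n$. This completes the induction, and Corollary~\ref{cor_acute} applies.
\end{proof}

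We end with two questions that our results leave open.

\begin{quest}
What is the least number of facets of a simple $n$-polytope $P$ for which $\CR_P$ is a URC-manifold? Does it grow quadratically with~$n$?
\end{quest}

\begin{quest}
If $\|\CR_P\|>0$, does $\CR_P$ virtually dominate a product of one or more URC-manifolds, each of dimension at least~$2$?
\end{quest}

\end{document}
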